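# The degree sequence of nonregular graphs with maximum spectral radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ have the largest spectral radius among the connected nonregular graphs of order $n$ and maximum degree $\Delta$. We determine the degree sequence of $G$ for every $\Delta\ge100$ and every $n\ge\Delta+2$. Exactly one vertex has degree $\delta<\Delta$. For odd $\Delta$, we have $\delta=\Delta-1$ if $n$ is odd and $\delta=1$ if $n$ is even, which was known for large $n$. For even $\Delta$, we have $\delta=2$ unless $n\equiv0,1\pmod{\Delta+1}$. In the first exceptional class $\delta=\Delta-2$, and in the second both values occur. This disproves a conjecture of L. Liu. For fixed even $\Delta\ge100$ we also find the maximum spectral radius up to an error $O(n^{-5})$.

**Keywords:** Spectral radius; Nonregular graph; Maximum degree; Degree sequence.

**AMS Classification:** 05C35; 05C50.

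## 1. Introduction

The spectral radius $\lambda_1(G)$ of a connected graph equals its maximum degree $\Delta$ only when the graph is regular. Lower bounds on $\Delta-\lambda_1(G)$ for nonregular graphs go back to Stevanović [11] and were sharpened by Cioabă [3], among others. Let $\lambda_1(n,\Delta)$ be the largest spectral radius of a connected nonregular graph of order $n$ and maximum degree $\Delta$, and let $\mathcal G(n,\Delta)$ be the set of graphs attaining it.

Liu, Shen and Wang [9] showed that $\Delta-\lambda_1(n,\Delta)$ has order $n^{-2}$ for fixed $\Delta$. L. Liu [10] refuted the constant they proposed and determined $\mathcal G(n,3)$ and $\mathcal G(n,4)$. Liu also conjectured that
$$\Delta-\lambda_1(n,\Delta)\sim \frac{c\pi^2}{4n^2},$$
where $c=\Delta-1$ for odd $\Delta$ and $c=2(\Delta-2)$ for even $\Delta$. This is now a theorem of Zhu [12]. Cha and Shan [2] proved it with error $O(n^{-5/2})$. The odd case was also proved by Huang and Yang [6], and with error $O(n^{-4})$ by Fan, Kang and Chen [4].

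Less is known about the extremal graphs. There are two conjectures on their degrees.

**Conjecture 1.1** (Liu and Li [8]). *For $3\le\Delta\le n-2$, every $G\in\mathcal G(n,\Delta)$ has degree sequence $(\Delta,\dots,\Delta,\delta)$, where $\delta=\Delta-1$ if $n\Delta$ is odd and $\delta=\Delta-2$ otherwise.*

**Conjecture 1.2** (L. Liu [10]). *For fixed $\Delta\ge3$ and large $n$ the same holds, except that $\delta=1$ when $\Delta$ is odd and $n$ is even.*

Fan, Kang and Chen [4] proved Conjecture 1.2 for odd $\Delta$. In the dense range, Huang, Liu and Yang [5] treated $\Delta=n-2$ and $\Delta=n-3$. Huang and Yang [7] found the degree sequence when $n-\Delta$ is fixed and $n$ is large. To our knowledge, Conjecture 1.2 has remained open for every even $\Delta\ge6$.

We determine the degree sequence for all $n$, provided that $\Delta\ge100$.

**Theorem 1.1.** *Let $\Delta\ge100$, $n\ge\Delta+2$ and $G\in\mathcal G(n,\Delta)$. Then $G$ has degree sequence $(\Delta,\dots,\Delta,\delta)$, where*
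$$
\delta=\begin{cases}
\Delta-1,&\Delta\text{ odd},\ n\text{ odd},\\
1,&\Delta\text{ odd},\ n\text{ even},\\
\Delta-2,&\Delta\text{ even},\ n\equiv0\pmod{\Delta+1},\\
2\text{ or }\Delta-2,&\Delta\text{ even},\ n\equiv1\pmod{\Delta+1},\\
2,&\Delta\text{ even},\ n\not\equiv0,1\pmod{\Delta+1}.
\end{cases}
$$
*In the fourth case both values occur.*

Thus Conjecture 1.2 fails for every even $\Delta\ge100$. In this range of $\Delta$, Conjecture 1.1 holds exactly in the first and third cases.

**Corollary 1.2.** *Fix an even $\Delta\ge100$, and put $c=2(\Delta-2)$ and $\omega=\pi/(2n+\Delta-1)$. Then*
$$\Delta-\lambda_1(n,\Delta)=c\omega^2+c\Big(\frac{2c}{\Delta+1}-\frac{(\Delta+1)^2}{12}\Big)\omega^4+O(n^{-5}).$$

We order the vertices by an eigenvector and study the resulting cuts, as in [4, 12]. The chains of cliques used below appear in [1, 2, 10], and the electrical viewpoint in [1, 2]. Our main additions are a comparison valid at every finite order and an exact relation between the two orientations of the even chain.

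Section 2 introduces the tools, and Section 3 bounds the part of an extremal graph above a smallest cut. Section 4 constructs comparison graphs. Sections 5 and 6 treat odd and even $\Delta$, and Section 7 lists open problems.

## 2. Preliminaries

Throughout, $d=\Delta\ge100$, $n\ge d+2$, $G\in\mathcal G(n,d)$ and $\lambda=\lambda_1(G)$. Let $p=1$ if $d$ is odd and $p=2$ if $d$ is even. Put
$$D=d+1,\qquad e=d-p,\qquad c=pe,\qquad \mu=d-\lambda,\qquad \nu=\mu/c,$$
$$g=\frac1{1-p\nu},\qquad\eta=g-1,\qquad b=\frac{D-\mu}g,\qquad h=(D-\mu)g=D+(1+p)\eta,$$
$$Z=p+\frac e{1-\nu e}=\frac{\lambda}{1-\nu e}.$$

For each $N\ge d+2$ there is a connected graph of order $N$ with degree sequence $(d,\dots,d,d-1)$ if $Nd$ is odd, and $(d,\dots,d,d-2)$ otherwise [10, Section 6]. Comparing with its average degree gives $\mu\le2/n$, and $\mu\le1/n$ if $nd$ is odd. Hence
$$p\nu<2.03/d^2,\qquad D-0.05<b<D<h<D+0.001,\qquad Z>d.\tag{2.1}$$

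### 2.1. Cuts

Label the vertices so that the Perron vector satisfies $x_1\le\dots\le x_n$. Add a vertex $v_0$ with $x_0=0$, joined to each $v$ by $d-d_G(v)$ parallel edges. For $0\le i<n$, *cut $i$* is the set of edges from $\{v_0,\dots,v_i\}$ to the remaining vertices. Let $q_i$ be its size, and let $K_{ij}$ be the number of edges common to cuts $i$ and $j$.

Put $y_i=x_{i+1}-x_i\ge0$ and $f_i=\nu\sum_{j>i}x_j$, so that $f_i$ is decreasing. Summing the eigenvalue equations above cut $i$ gives
$$cf_i=\sum_jK_{ij}y_j.\tag{2.2}$$
A set of $s\le d$ vertices of $G$ has at least $s(D-s)$ outgoing edges. So, with $q_n=0$,
$$q_i+q_{i+s}\ge s(D-s)\qquad(1\le s\le d).\tag{2.3}$$

We have $q_i>0$ and $q_i\equiv d(n-i)\pmod2$. Call cut $i$ *tight* if $q_i=p$; otherwise $q_i\ge2p$. A *block* is the set of vertices between two consecutive tight cuts, or above the last one (the *top block*). By (2.3), every block has at least $D$ vertices.

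For a tight cut $a$, let $\tau^+$ and $\tau^-$ be the numbers of distinct upper and lower ends of its edges. Let $\xi^+$ be the mean of $x_{a+1},\dots,x_{a+\tau^+}$, and let $\xi^-$ be the mean of $x_{a-\tau^-+1},\dots,x_a$. Then
$$\xi^+\le\xi^-+ef_a.\tag{2.4}$$
If $a\ge1$, then $\tau^+\tau^-\ge p$, because $G$ is simple and connected.

### 2.2. Words

Define maps of $[0,\infty]$, called *masses* and *resistors*, by
$$M_m(\sigma)=\sigma+m,\qquad R_\rho(\sigma)=\frac{\sigma}{1-\nu\rho\sigma},$$
where $R_\rho(\sigma)=\infty$ if $\nu\rho\sigma\ge1$. A *word* is a composition of such maps. We write $\Psi=M_hR_b$.

The next lemma follows from two facts: $R_\rho(\sigma)-\sigma=\nu\rho\sigma^2/(1-\nu\rho\sigma)$ is increasing, and $1/R_\rho(\sigma)=1/\sigma-\nu\rho$ where $R_\rho(\sigma)$ is finite.

**Lemma 2.1.** *Let $w$ be a word and $0<\sigma\le\sigma'<\infty$.*

1. *Enlarging a symbol, or moving a resistor to the left past a mass, increases $w(\sigma)$, strictly so if it is finite.*
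2. *$R_\rho M_m(\sigma)\le M_mR_{\rho(1+m/\sigma)^2}(\sigma)$.*
3. *$w(\sigma')\ge w(\sigma)+\sigma'-\sigma$, and $1/w(\sigma)-1/w(\sigma')\le1/\sigma-1/\sigma'$.*
4. *If $\nu\rho m<1$, then $R_\rho M_m(\sigma)=\infty$ if and only if $R_{\rho/(1-\nu\rho m)}(\sigma)=\infty$. In particular, $R_eM_1R_p(\sigma)=\infty$ if and only if $\nu Z\sigma\ge1$.*

A word that is finite at $0$ agrees with a linear fractional function up to its pole and is infinite afterwards. Identities between such words can therefore be checked with $2\times2$ matrices.

**Lemma 2.2.** *Let $\tau,\tau'\in\{1,p\}$ with $\tau\tau'\ge p$. Then*
$$R_{p/\tau'}M_{\tau'}R_eM_\tau R_{p/\tau}\le M_{\tau'+\eta}R_bM_{\tau+p\eta}.$$
*If $\tau\tau'=p$, the left side equals $M_{\tau'g}R_bM_{\tau g}$.*

*Proof.* Let $\tau\tau'=p$. The matrices of the two words claimed to be equal have determinant $1$, lower left entry $-\nu b$, and diagonal entries $1-\nu\tau'(D-\mu)$ and $1-\nu\tau(D-\mu)$. This proves the identity, and Lemma 2.1(1) gives the inequality. For $\tau=\tau'=2$, first use $M_2R_1\le M_1R_2M_1$. ∎

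A word $w=R_{\rho_1}M_{m_1}\cdots R_{\rho_k}M_{m_k}$ describes a weighted path. Its least eigenvalue is
$$\nu(w)=\min\frac{\sum_i(z_i-z_{i-1})^2/\rho_i}{\sum_i m_iz_i^2}\qquad(z_0=0).$$
Gaussian elimination from the right shows that $w(0)<\infty$ if and only if $\nu<\nu(w)$. We use this in two ways.

*Covering words.* Suppose that the masses of $w$ are integers which split $v_{i+1},\dots,v_j$ into consecutive *layers*. A resistor $R_\rho$ placed just after $v_l$ has *drop* $\rho f_l$. We say that $w$ *leads from $\alpha$ to $\beta$* if

- the mean of $x$ on each layer is at most $\alpha$ plus the drops to its left, and
- $\beta$ is at most $\alpha$ plus all the drops (this condition is omitted when $j=n$).

Such words can be concatenated, and their resistors can be moved to the left. A word *covers* $G$ if it leads from $0$ over all of $v_1,\dots,v_n$. The vector $z$ of layer means then satisfies $z\le\nu\Gamma z$, where $\Gamma$ is the nonnegative Green matrix of the path, whose spectral radius is $1/\nu(w)$. By the Perron–Frobenius theorem,
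$$w(0)=\infty\quad\text{whenever $w$ covers }G.\tag{2.5}$$

*Words of graphs.* Let $G'$ be a connected nonregular graph of order $n$ and maximum degree $d$, with an ordered vertex partition. Suppose that every edge lies in a class or joins consecutive classes, and that only the first class contains vertices of degree less than $d$. The *word of $G'$* has a factor $R_{c/q}M_m$ for each class. Here $m$ is the size of the class, and $q$ is the number of edges to the preceding class (or to $v_0$).

Vectors constant on the classes show that $d-\lambda_1(G')\le c\nu(w)$. Since $G$ is extremal, $\nu\le\nu(w)$. Thus $w(0)$ is finite for every parameter smaller than $\nu$, and by continuity the condition for its finiteness holds at $\nu$ as a weak inequality. If $w(0)=\infty$, then $G'\in\mathcal G(n,d)$.

## 3. General results for graphs in $\mathcal G(n,\Delta)$

### 3.1. Growth of the Perron vector

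**Lemma 3.1.** *Let $a$ be a tight cut and $\tau=\tau^+$.*

(a) *The mean of $x_{a+\tau+1},\dots,x_{a+\tau+e}$ is at most $\xi^++\frac p\tau f_{a+\tau}$.*

(b) *For $\tau\le t\le d$, we have $x_{a+t+1}\le\xi^++\frac p\tau f_{a+\tau}+\frac p{D-t}f_{a+t}$.*

*Now let $\tau=\tau^-$ and $\tau\le t\le\min\{a,d\}$.*

(c) *If $a\ge\tau+e$, then $\xi^-$ exceeds the mean of $x_{a-\tau-e+1},\dots,x_{a-\tau}$ by at most $\frac p\tau f_{a-\tau}$.*

(d) *$\xi^-\le x_{a-t}+\frac p\tau f_{a-\tau}+\frac p{D-t}f_{a-t}$.*

(e) *$\sum_{i=a-t+1}^{a-\tau}(x_i-x_{a-t})\le\frac c{D-t}f_{a-t}$. This also holds for $a=n$ with $\tau=0$.*

*Proof.* Let $\tau=\tau^+$. Each of $v_{a+1},\dots,v_{a+t}$ has at most $t-1$ neighbors in this set. Only $p$ edges, with $\tau$ upper ends, cross cut $a$. Hence, for $\tau\le s\le t\le d$,
$$K_{a+s,a+t}\ge(s-\tau)(D-t),\qquad K_{a+\tau,a+s}\ge\tau(D-s)-p=\tau(\tau+e-s).$$
Also $K_{a+1,a+2}\ge e$ if $\tau=2$.

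Now apply (2.2). The coefficient of $y_{a+s}$ is at least $(\tau+e-s)/e$ in $\frac p\tau f_{a+\tau}$, and at least $(s-\tau)/e$ in $\frac p{D-t}f_{a+t}$. If $\tau=2$, the coefficient of $y_{a+1}$ in the former is at least $1/2$. This gives (a) and (b).

The same counts below cut $a$ give (c) and (d). They include $K_{a-s,a-t}\ge(s-\tau^-)(D-t)$, which gives (e). For $a=n$ this count reads
$$K_{n-s,n-t}\ge s(D-t)\qquad(1\le s\le t\le d).\tag{3.1}$$
∎

**Lemma 3.2.** *If none of the cuts $i,\dots,i+d$ is tight, then $x_{i+D}-x_i\le Wf_i$, where $W=e/2+12p$.*

*Proof.* Let $i_0$ be a smallest of these cuts. Then $y_{i_0}\le cf_i/(2p)$. For any other index $j$, put $s=\min\{|j-i_0|,D-|j-i_0|\}$. By (2.3), $q_j\ge s(D-s)/2$.

These indices form at most three intervals, on each of which $s$ runs monotonically through consecutive integers of $[1,D/2]$. Let $[u,u']$ be such an interval and $j\in[u,u']$. At most $(j-u)(u'-j)$ edges of cut $j$ miss both cut $u$ and cut $u'$. Therefore
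$$K_{uj}+K_{ju'}\ge\frac{s(D-s)}2-(s-1)\Big(\frac D2-s\Big)=\frac{d+(s-1)^2}2\ge\frac d2.$$
By (2.2), the sum of the $y_j$ over this interval is at most $4cf_i/d$. Adding the four bounds proves the lemma. ∎

### 3.2. Words for the blocks

**Lemma 3.3.** *Consider a block of order $\ell=kD+r$, where $0\le r\le d$. Let $\tau$ and $\xi^+$ belong to its lower cut, and let $\tau'=\tau^-$ and $\xi^-$ belong to its upper cut. Then a word*
$$M_\tau R_{p/\tau}\,u\,R_{p/\tau'}M_{\tau'}$$
*leads from $\xi^+$ to $\xi^-$ over the block, with $u$ as below. For the top block, $\tau'=0$ and the last two symbols are omitted.*

1. *If $k=1$ and the block is not the top block, then $u=R_\varepsilon M_{\ell-\tau-\tau'}$ with $\varepsilon=0.08r$. Moreover, $\tau+\tau'\ge p+1$ if $r=0$.*
2. *If $k\ge2$, then $u=M_eR_pM_{D-\tau-e}(R_WM_D)^{k-2}R_{W+p}M_{D+r-\tau'}$.*
3. *For a top block with $k=1$ and $r\ge1$, we have $u=M_{\ell-\tau-t}R_\rho M_t$. One may take $t=\ell-\tau-e$, with $\rho=p$ if $r<d$ and $\rho=p+1$ if $r=d$. If $d$ is even and $r\le d-2$, one may instead take $t=r+2$ and $\rho=1+c/((r+1)(d-r))$.*

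*The only other case is a top block of order $D$. Then $d$ is even, $\tau=2$, and the word is $M_2R_{e/(d-1)}M_{d-1}$.*

*Proof.* Let the lower cut be $a$.

(1) First let $r=0$. Suppose that $p=2$ and $\tau=1$. By connectivity, the common upper end of cut $a$ lies in the block. It has two non-neighbors there, and each of them must send an edge across the upper cut. Thus $\tau'=2$. So the middle layer always has at most $e$ vertices, and Lemma 3.1(a),(c) apply.

For $r\ge1$, write $\ell-1=t_1+t_2$ with $|t_1-t_2|\le1$. Apply Lemma 3.1(b) with $t_1$, and (d),(e) with $t_2$. The middle layer has at least $e$ vertices. So the extra resistance needed is
$$\frac p{D-t_1}+\frac p{D-t_2}\le\frac{4p}{D-r}\le\frac{8r}d\le0.08r.$$

(2) Use Lemma 3.1(a), then (b) with $t=d$, and then Lemma 3.2 at $a+D,\dots,a+(k-1)D$. Finish with (d),(e) for $t=\max\{r,\tau'\}$; for the top block only (e) is needed. The last layer of $u$ has at least $e$ vertices, so these final estimates add at most $p$ to the last resistor.

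(3) The layer $M_{\ell-\tau-t}$ is controlled by Lemma 3.1(a). The second choice of $(\rho,t)$ follows from (b) at $d-1$ and (e) for the top $r+1$ vertices.

For the first choice, consider $\xi^++\frac p\tau f_{a+\tau}+pf_{a+d}$. The proof of (b) shows that it accounts for all the $y_j$ up to $j=a+d$. Let $r<d$ and $s\le r$. By (3.1), the coefficient of $y_{n-s}$ in $pf_{a+d}$ is at least $s(d-r)/e\ge s/(r+1)$. So the same expression bounds the mean of the top $r+1$ entries of $x$.

If $r=d$, add $f_{n-d+1}$. By (3.1), this gives $y_{n-s}$ a coefficient at least $2s/c\ge s/d$ for $s<d$, and it gives $y_{n-d}$ a coefficient at least $1/p$. When $p=2$, the missing half comes from $pf_{a+d}$, because
$$2K_{a+d,n-d}=q_{a+d}+q_{n-d}-d\ge e$$
by (2.3). Hence the mean of the top $d$ entries is bounded as required.

Finally, a top block of order $D$ is $K_D$ minus an edge, so $p=\tau=2$. By (3.1), the mean of its top $d-1$ entries exceeds $\xi^+$ by at most $cf_{a+2}/(2(d-1))$. ∎

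### 3.3. The part above a tight cut

Put $J(r)=cr/(D-r)$. For $m=D+r$ with $0\le r\le d$ we define two numbers. The number $s_m$ will bound every top block of order $m$, and $s_m^*$ will serve for the comparison graphs.

For odd $d$, let $s_m^*=m+\eta$ and
$$s_m=\begin{cases}m+\eta+1.05\nu(r+1)^2,&r<d,\\ m+\eta+2.1\nu D^2,&r=d.\end{cases}$$
For even $d$, let $s_D=2g+(d-1)/(1+\nu)$ and
$$s_m=m+2\eta+\nu\big(J(r)+0.8rm\big)\quad(r\ge1),\qquad 
s^*_m=\begin{cases}s_m,&r=0\text{ or }d,\\ m+2\eta,&r=1,\\ m+2\eta+\nu J(r+1),&2\le r<d.\end{cases}$$
Extend both sequences by $\sigma_{m+kD}=\Psi^k(s_m)$ and $\sigma^*_{m+kD}=\Psi^k(s^*_m)$ for $k\ge0$.

By (2.1), $s_m$ and $s^*_m$ are less than $2D+4$. Also
$$\sigma^*_{2D}\ge2D+p\eta+\nu(bd^2-d)\ge s_{2d+1}+1.$$
Lemma 2.1(3) now gives, for all $m\ge D$,
$$\sigma_{m+1}\ge\sigma_m+1,\qquad\sigma^*_{m+1}\ge\sigma^*_m+1.\tag{3.2}$$
For $r<d$ we have $s_m-s^*_m\le0.4\nu m^2$. Checking $r=d$ directly and using Lemma 2.1(3) again, we get
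$$\frac1{\sigma^*_m}-\frac1{\sigma_m}\le\begin{cases}0.6\nu,&d\text{ odd},\\0.4\nu,&d\text{ even}.\end{cases}\tag{3.3}$$

The next lemma measures the gain from adding mass at the top.

**Lemma 3.4.** *Put $L=2D+6$. Let $s>0$, $0<t\le2$ and $s+t\le\min\{s',L\}$. For some $k\ge1$, let $\sigma=\Psi^k(s)$ and $\sigma'=\Psi^k(s')<\infty$. Then*
$$\sigma'-\sigma\ge t\big(1+\kappa\nu\sigma(\sigma'-h)\big)$$
*with $\kappa=0.45$. If $\nu b\sigma'\le2$, this also holds with $\kappa=0.55$.*

*Proof.* Since $t\kappa\nu s\le1$ and $s'-L\le s'-s-t$, we have
$$s'-s\ge t\big(1+\kappa\nu s(s'-L)\big).\tag{3.4}$$
It suffices to deduce the assertion for $k=1$ from (3.4), because that assertion implies (3.4) for the new pair.

Put $\varphi=R_b(s)$, $\varphi'=R_b(s')$, $z=\nu b\varphi$ and $z'=\nu b\varphi'$. Multiplying (3.4) by $(1+z)(1+z')$ gives
$$\varphi'-\varphi\ge t\Big((1+z)(1+z')+\kappa\nu\varphi\varphi'-\frac{\kappa L}bz(1+z')\Big).$$
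The right side is at least $t(1+\kappa\nu(\varphi+h)\varphi')$ provided that
$$(1-\kappa h/b)z'\ge(\kappa L/b-1)z(1+z').$$
For $\kappa=0.45$ the right side here is negative. For $\kappa=0.55$ we have $1-\kappa h/b>0.44$, $\kappa L/b-1<0.14$ and $z\le z'\le2$. ∎

Let $a$ be a tight cut. Concatenate the words of the blocks above it, inserting $R_e$ at each higher tight cut by (2.4). The result has the form $M_\tau R_{p/\tau}w$, and we put
$$V(a)=\tau+p\eta+w(0).$$
For a top block of order $D$, we first replace $R_{e/(d-1)}M_{d-1}$ by $R_1M_{(d-1)/(1+\nu)}$, which has the same value at $0$.

**Proposition 3.5.** *Let $m=n-a$. Then $V(a)\le\sigma_m$. If $m\ge2D$, $\sigma_m<\infty$, and the block just above cut $a$ has more than $D$ vertices, then*
$$1/V(a)\ge1/\sigma_m+\nu/60.$$

*Proof.* We use induction on $m$ and may assume that $\sigma_m<\infty$. Let the block above cut $a$ have order $\ell=kD+r$.

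**Case 1.** *It is the top block and $k=1$.* If $r=0$, then $V(a)=s_D$. Otherwise Lemma 3.3(3) gives
$$V(a)=m+p\eta+\frac{\nu\rho t^2}{1-\nu\rho t}.$$
The factor $1/(1-\nu\rho t)$ is at most $1.05$ for odd $d$, which settles that case. For even $d$ it is at most $1.04$, so we need $1.04\rho t^2\le J(r)+0.8rm$.

For $r=d-1$ and $r=d$, this follows from
$$2.08D^2\le(d-1)(2.6d-2),\qquad3.12(d+2)^2\le3.6d^2-3.2d.$$
For $r\le d-2$ we use the second choice in Lemma 3.3(3). Here
$$\rho t^2\le(r+2)^2+\frac{c(r+4)}{d-r}\le J(r)+(r+2)^2+8(r+1)+\frac{dr}3,\qquad J(r)\le\frac{2dr}3.$$
So it suffices that $0.24r+12.5(1+1/r)\le0.42d$. This holds at $r=1$ and $r=d$, and hence in between by convexity.

**Case 2.** *It is not the top block and $k=1$.* Lemmas 2.2 and 3.3(1) and the induction hypothesis give
$$V(a)\le R_\varepsilon\big(h+r+R_b(\sigma_{m-\ell})\big)=R_\varepsilon(\sigma_{m-r}+r).$$
This is enough if $r=0$. For $2D\le j<m$, Lemma 3.4 with $t=1$ yields
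$$\frac1{\sigma_j+1}-\frac1{\sigma_{j+1}}\ge0.22\nu.$$
Adding the same number from $[0,d]$ to both denominators multiplies the left side by at least $4/9$. Telescoping over $m-r\le j<m$, we obtain for $r\ge1$
$$\frac1{\sigma_{m-r}+r}-\frac1{\sigma_m}\ge0.097r\nu\ge\Big(\varepsilon+\frac1{60}\Big)\nu.$$

**Case 3.** *$k\ge2$.* In the word of Lemma 3.3(2), move $R_p$ to the right past $M_{D-\tau-e}$ by Lemma 2.1(2). The $k-1$ inner resistors are then at most $W+2.04p\le b-2$, and they are separated by masses $D\le h$.

Put $m_1=m-(k-1)D$. For the top block, the input of the last inner resistor is $X=D+r$. Otherwise it is
$$X\le D+r+\eta+R_b(\sigma_{m-\ell}).$$
By (3.2), $X\le\sigma_{m_1}$, unless $d$ is even and $X=D$. In that exception $1/s_D-1/D\le\nu$. Thus in every case $R_{b-2}(X)\le R_{b-1}(\sigma_{m_1})$.

It follows that $V(a)\le h+R_{b-1}(\sigma_{m-D})$. Comparing with $\sigma_m=h+R_b(\sigma_{m-D})$ gives $1/V(a)\ge1/\sigma_m+\nu/5$. ∎

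## 4. Comparison graphs and the first tight cut

Put $a_0=0$ and $\rho_0=d-0.02$ if $nd$ is odd. Otherwise put $a_0=1$ and $\rho_0=b$. Write $n-a_0=kD+m_0$ with $D\le m_0<2D$.

### 4.1. The graphs

For odd $d$, the number $m_0$ is odd. Take $k$ copies of $K_D$ minus an edge, followed by a connected graph of order $m_0$ with degrees $(d,\dots,d,d-1)$. Join them in a row by bridges between vertices of degree $d-1$. If $a_0=1$, attach a pendant vertex to the remaining vertex of degree $d-1$. Call the result $C_n$.

For even $d$ and $m=D+r$ with $0\le r<d$, we define a graph $H_m$. It has two vertices of degree $d-1$, and all its other vertices have degree $d$.

- For $r=0$, it is $K_D$ minus an edge.
- For $r=1$, it is the complement of the disjoint union of two paths $P_3$ and a matching on $d-4$ vertices.
- For $r\ge2$, join $K_2$ completely to a set $N$ of $e$ vertices. Add a clique $K_{r+1}$, and join each of its vertices to $d-r$ vertices of $N$, spreading these edges as evenly as possible. The degrees still required inside $N$ lie in $[0,e-1]$, differ by at most one, and have even sum. They can therefore be realized.

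In the next constructions, consecutive terms of a list are completely joined.

- If $D\nmid n$, let $B_n$ consist of $K_1$ followed by $k$ triples $K_2,K_e,K_1$, with the last $K_1$ joined to the two special vertices of $H_{m_0}$. Its minimum degree is $2$.
- If $n\equiv1\pmod D$, let $A_n$ consist of triples $K_1,K_e,K_2$ followed by $K_1$, then $K_e$ minus a perfect matching, and then $K_3$.
- If $D\mid n$, let $A_n$ consist of triples $K_1,K_e,K_2$, with the last $K_2$ matched to the two special vertices of $H_D$.

The graph $A_n$ has minimum degree $d-2$. The following map relates the two orientations of the chain.

**Lemma 4.1.** *Let $d$ be even, and put*
$$T(\sigma)=g+\frac{(1-\nu e)\sigma}{g-\nu\sigma},$$
*with $T(\sigma)=\infty$ for $\nu\sigma\ge g$. Then:*

1. *$T\Psi=\Psi T$.*
2. *The numbers $\nu b\sigma-1$ and $\nu Z(T(\sigma)-g)-1$ have the same sign.*
3. *$T(s_D)=h+g$ and $T(e+2g)=h$.*
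4. *For $\sigma\ge e+2g$, we have $g+\sigma+\nu\sigma(\sigma-e-2g)\le T(\sigma)\le g+R_1(\sigma)$.*

*Proof.* We have $h=e+3g$, $h/b=g^2$ and $g-2\nu g=1$. So the matrices of $T$ and $\Psi$ satisfy
$$\begin{pmatrix}1-\nu e-\nu g&g^2\\-\nu&g\end{pmatrix}=gI+\frac1b\left[\begin{pmatrix}1-\nu bh&h\\-\nu b&1\end{pmatrix}-I\right].$$
This gives (1). Part (2) follows from $Z(1-\nu e)=\lambda$ and $bg=\lambda+1$. Parts (3) and (4) follow by substitution. ∎

By Lemma 2.2, one period $M_eR_1M_2R_eM_1R_2$ of the word of $A_n$ is the map $\sigma-g\mapsto\Psi(\sigma)-g$.

**Lemma 4.2.** *We have $\nu\rho_0\sigma^*_{n-a_0}\le1$. The inequality is strict if $d$ is even and $D\mid n$.*

*Proof.* We use the partitions indicated by the constructions. The last piece of $C_n$ is split into its attachment vertex and the rest. The graph $H_m$ is split into its special pair and the rest if $r\le1$, and into its three parts if $r\ge2$.

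Suppose that $a_0=1$, and that $D\nmid n$ if $d$ is even. By Lemma 2.2, the word of $C_n$ or $B_n$ has value $M_gR_b\Psi^k(s)$ at $0$, with $s\ge s^*_{m_0}$. Hence $\nu b\sigma^*_{n-1}\le1$.

If $a_0=0$, the word of $C_n$ gives $\nu Z(\sigma^*_n-g)\le1$. Therefore
$$\nu\sigma_n^*\le\frac1\lambda\Big(1+\frac\mu{\lambda-1}\Big)\le\frac1{\rho_0}.$$

Finally, let $d$ be even and $D\mid n$, so that $m_0=2d+1$. The word of $A_n$ gives $\nu Z(\Psi^k(s)-g)\le1$, where
$$s\ge g+d+R_e(D)\ge g+2d+1+\nu eD^2.$$
By Lemma 4.1(4), $T(s_{2d+1})\le g+2d+1+9\nu D^2<s$. Now Lemma 4.1(1),(2) give $\nu b\sigma_{n-1}<1$. ∎

### 4.2. The first tight cut

From now on, $a$ denotes the first tight cut of $G$, with $a=n$ if there is none. If $d$ is odd and $a<n$, then $a\equiv a_0\pmod2$.

**Lemma 4.3.** *If $2\le a\le d$, then $nd$ is odd and $a=2$. In that case $\nu(b+1/40)\sigma_{n-2}\ge1$.*

*Proof.* Let $\tau'=\tau^-$ and $\rho=p/\tau'+p/(D-a)$. By Lemma 3.1(d) with $t=a$, the graph $G$ is covered by $R_\rho M_aR_e$ followed by the word above cut $a$.

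Apply Lemma 2.1(4) to $R_\rho M_{a-\tau'}$, then Lemma 2.2, and then Lemma 2.1(4) again. We have $p/(D-a)\le pa/100$, and by (2.1) the two applications of Lemma 2.1(4) add less than $pa/400$ to the resistance. So (2.5) and Proposition 3.5 give
$$\nu\tilde b\,\sigma_{n-a}\ge1,\qquad\tilde b=b+pa/80\le1.025D.\tag{4.1}$$

Consider the sequence $\sigma_{n-a},\sigma^*_{n-a+1},\dots,\sigma^*_{n-a_0}$. Each consecutive pair is the image, under some $\Psi^j$ with $j\ge0$, of a pair $s,s'$ with $s+t\le\min\{s',L\}$. Here $t=1$, except that $t=0.19$ for the first pair. To justify the last value, let $m\in[D,2D)$ be congruent to $n-a$. If $m\le2d$, then $s_m-s^*_m\le0.4\nu m^2\le0.81$, since $\nu m\le1/\rho_0$ by Lemma 4.2. If $m=2d+1$, use $\sigma^*_{2D}\ge s_{2d+1}+1$.

The ratio of each pair is at least $1+0.43t/D$. For $j=0$ this follows from $s\le L$. For $j\ge1$, let $\sigma$ be the smaller term. Lemma 3.4 and (4.1) bound the ratio below by
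$$1+t\Big(\frac1\sigma+\frac{0.45}{\tilde b}\Big(1-\frac h\sigma\Big)\Big)\ge1+\frac{0.45t}{\tilde b}.$$

On the other hand, (4.1) and Lemma 4.2 bound the product of the ratios by $\tilde b/\rho_0$. Hence
$$0.43(a-a_0-0.81)\le1.011(\tilde b-\rho_0).$$
If $a_0=1$, then $\tilde b-\rho_0\le a/40$, and this fails for all $a\ge2$. If $a_0=0$, then $\tilde b-\rho_0\le1.02+a/80$, and it fails for all even $a\ge4$. ∎

Now suppose that $a\ge D$, and write $a=jD+r$ with $0\le r\le d$. As in Lemma 3.3(2), the graph $G$ has a covering word that begins with
$$(R_WM_D)^{j-1}R_{W+p}M_{D+r-\tau'}.\tag{4.2}$$
If $a<n$, it continues with $R_{p/\tau'}M_{\tau'}R_e$ and the word above cut $a$. If $a=n$, then $\tau'=0$ and the word ends there. The argument of Case 3 of Proposition 3.5 bounds the input of the first resistor by $\sigma_n$. Thus
$$a\ge D\quad\Longrightarrow\quad\nu(W+p)\sigma_n\ge1.\tag{4.3}$$

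## 5. Proof of Theorem 1.1 for odd $\Delta$

In this section $p=1$, $e\ge100$ and $W\le0.62e$.

**Lemma 5.1.** *We have $a<D$.*

*Proof.* Suppose that $a\ge D$. If $a_0=0$, then (4.3) contradicts Lemma 4.2 and (3.3).

Let $a_0=1$. If $r=0$ in (4.2), then parity forces $a=n$, and so $j\ge2$. In this case we use
$$M_DR_\rho M_D(0)\le R_{\rho/2}M_{2D}(0)$$
to merge the last resistor into the preceding one. So in every case we may assume that the resistors in (4.2) are at most $0.94e$, and that the last of them is followed by a total mass of at least $D+1$.

Move each of these resistors to the right past one unit of mass. By Lemma 2.1(2), they stay below $0.96e\le b-2$. The argument of Case 3 of Proposition 3.5 now gives $\nu(b-2)\sigma_{n-1}\ge1$. This again contradicts Lemma 4.2 and (3.3). ∎

**Lemma 5.2.** *We have $a\ne2$.*

*Proof.* Suppose that $a=2$, so that $n$ is odd. Put $\sigma=\sigma_{n-2}$ and $\sigma'=\sigma^*_n$. By Lemmas 4.2 and 4.3,
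$$\frac1{b+1/40}\le\nu\sigma,\qquad\nu\sigma'\le\frac1{\rho_0},\qquad\frac{\sigma'}\sigma\le1+\frac{1.046}d.\tag{5.1}$$

**Case 1.** *$n\ge2d+5$.* Put $\beta=\nu d^2$, which is less than $1/2$ by (5.1). Lemma 3.4 applies to $\sigma,\sigma'$ with $\kappa=0.55$ and $t=2-1.05\beta$. Since $1/\sigma\ge\nu\rho_0$, it gives
$$\frac{\sigma'}\sigma-1\ge t\big(0.55\nu\sigma+\nu(\rho_0-0.55h)\big)\ge\frac{(2-1.05\beta)(0.544+0.44\beta)}d\ge\frac{1.088}d.$$
This contradicts (5.1).

**Case 2.** *$n=2d+3$.* Here $\sigma<2D+4$, and (5.1) gives $\sigma'\ge2D+\nu bD^2>2.4D$. This again contradicts (5.1).

**Case 3.** *$n\le2d+1$.* The vertices $v_1,v_2$ form a pendant path attached to a vertex $u$ of $H=G-v_1-v_2$. Put $m=n-2$, scale $x$ so that $x_u=1$, and let $\xi=x_n$.

The neighbor of $u$ on the path has entry $y=\lambda/(\lambda^2-1)$. Summing the eigenvalue equations over $H$ gives $\mu m\xi\ge1-y$. The equation at $u$ gives $\xi\ge1+(1-y-\mu)/(d-1)$, so $v_n\ne u$. Since $\mu\le1/n$, we obtain
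$$y\le\frac{1+3/d^2}d,\qquad\mu\xi^2\ge\frac{1-3/d^2}m.\tag{5.2}$$

We now insert two new vertices near the top of $H$. Put $\gamma_v=\xi-x_v\ge0$. For $v\in V(H)$,
$$\sum_{v'\sim v}\gamma_{v'}=\lambda\gamma_v+\mu\xi.$$
Let $U$ be the closed neighborhood of $v_n$, with a neighbor of largest $\gamma$ removed. Then $|U|=d$, $\sum_U\gamma_v\le\mu\xi$ and $\sum_U\gamma_v^2\le\mu^2\xi^2/4$.

At least $dD/2-1$ edges of $H$ meet $U$. Give an edge $vv'$ the weight $\gamma_v\gamma_{v'}$. The total weight of these edges is at most $(d/4+1)\mu^2\xi^2$. By Vizing's theorem they split into $D$ matchings, and swaps along alternating paths make the sizes differ by at most one. Each matching then has at least $(d-1)/2$ edges.

Choose $(d-1)/2$ edges from each of the two lightest matchings. Their total weight is at most $0.52\mu^2\xi^2$. Delete the chosen edges. For each of the two matchings, join a new vertex to the ends of its chosen edges, and then join the two new vertices. The resulting graph $G'$ is connected, has order $n$, and has degrees $(d,\dots,d,d-1)$.

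Let $z$ equal $x$ on $H$ and $\xi$ on the new vertices. Replacing an edge $vv'$ changes the quadratic form of $dI-A$ by $2\gamma_v\gamma_{v'}$. Hence
$$z^{\mathsf T}(\lambda I-A(G'))z\le y-(2-1.04\mu)\mu\xi^2.$$
Since $\mu\le1/(m+2)$ and $m\le2d-1$, we have $(2-1.04\mu)/m\ge(1+0.24/d)/d$. By (5.2), the right side above is negative. So $\lambda_1(G')>\lambda$, a contradiction. ∎

Lemmas 4.3, 5.1 and 5.2 and the parity of $a$ show that $a=a_0$. If $a=0$, then $v_0$ has a single edge, and $\delta=d-1$. If $a=1$, the only edge of cut $1$ starts at $v_1$, by connectivity. Then $v_1$ has degree $1$ and all other vertices have degree $d$. This proves Theorem 1.1 for odd $\Delta$.

## 6. Even $\Delta$ and the disproof of Conjecture 1.2

In this section $p=2$. By Lemma 4.3, $a\in\{0,1\}$ or $a\ge D$.

### 6.1. Proof of Theorem 1.1 for even $\Delta$

**Lemma 6.1.** *If $a=1$, then $G$ has degree sequence $(d,\dots,d,2)$, and $\nu b\sigma_{n-1}\ge1$.*

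*Proof.* If both edges of cut $1$ start at $v_1$, the degree sequence is as stated. Then $G$ is covered by $R_2M_1R_e$ followed by the word above cut $1$. Lemma 2.2 and Proposition 3.5 give the inequality.

Otherwise $v_1$ is a pendant vertex, and a second vertex $u$ has degree $d-1$. These two vertices are adjacent, since joining them would otherwise increase $\lambda$. Thus $x_1=x_u/\lambda$ and $cf_1=(2-1/\lambda)x_u$. It follows that $x_1\le f_1$ and $x_2\le x_u\le(e+\frac12)f_1$. Therefore
$$R_1M_1R_{e-1/2}M_1R_2(\sigma_{n-1}-g)=\infty.$$

Define $y$ by $R_{1/2}(y)=\sigma_{n-1}-g$. Moving $R_{1/2}$ to the left gives $R_1M_2R_eM_1R_2(y)=\infty$, so $\nu b(y+g)\ge1$ by Lemma 2.2. But (3.3) implies
$$\frac1{\sigma^*_{n-1}-g}\le\frac1{\sigma_{n-1}-g}+0.42\nu<\frac1y.$$
So $y+g<\sigma^*_{n-1}$, contrary to Lemma 4.2. ∎

If $a=0$, then $M_2R_1\le M_1R_2M_1$ and Proposition 3.5 give
$$\nu Z(\sigma_n-g)\ge1.\tag{6.1}$$
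In this case $G$ has degree sequence $(d,\dots,d,d-2)$ if $\tau^+=1$.

If $a\ge D$, then (4.3) gives $0.77e\,\nu\sigma_n\ge1$. In each of the three cases below we obtain an inequality which implies $0.9e\,\nu\sigma_n<1$. This excludes $a\ge D$. Let $r$ be the residue of $n$ modulo $D$.

**Case 1.** *$2\le r\le d$.* Put $m=D+r$. Since $s^*_{m-1}\ge m-1+2\eta$, Lemma 4.1(4) gives
$$T(s^*_{m-1})\ge g+s^*_{m-1}+\nu r(m-1).$$
The right side exceeds $s_m$. Indeed, $r(m-1)-0.8rm>4$. Moreover, $s^*_{m-1}$ contains the term $\nu J(r)$ unless $r=2$, and $J(2)<4$.

By Lemma 4.1(1), $\sigma_n<T(\sigma^*_{n-1})$. Lemmas 4.1(2) and 4.2 now give
$$\nu Z(\sigma_n-g)<1.$$
This contradicts (6.1) if $a=0$. Hence $a=1$ and $\delta=2$.

**Case 2.** *$r=0$.* Here $\sigma_{n-1}=\sigma^*_{n-1}$, so Lemmas 4.2 and 6.1 exclude $a=1$. The word of $A_n$ is $R_ew$, where
$$w=(M_1R_2M_eR_1M_2R_e)^{n/D-1}M_2R_{e/(d-1)}M_{d-1}\qquad\text{and}\qquad\nu e\,w(0)\le1.$$
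Replace each factor $M_1R_2M_eR_1M_2$ by $M_2R_1M_eR_2M_1$. This moves resistance to the right, so it strictly decreases $w(0)$. By Lemma 2.2, the new value is $M_2R_1(\sigma_n-2g)$. Thus
$$\nu e\cdot M_2R_1(\sigma_n-2g)<1.$$
By Proposition 3.5 and (2.5), this excludes $a=0$ with $\tau^+=2$. Hence $a=0$, $\tau^+=1$ and $\delta=d-2$.

**Case 3.** *$r=1$.* For $m=(j+1)D+1$ with $j\ge0$, put $\alpha_m=\Psi^j(h+g)$. Since $M_eR_{2/3}M_3(0)=h$, the word of $A_n$ has value $R_eM_1R_2(\alpha_n-g)$ at $0$. The word of $B_n$ has value $M_gR_b(\sigma_{n-1})$.

By Lemma 4.1, $\alpha_n=T(\sigma_{n-1})$, and either both of these values are infinite or neither is. Also $s_{D+1}-(h+g)\le0.8\nu(D+1)$. Therefore
$$\nu Z(\alpha_n-g)\le1,\qquad\frac1{\alpha_m}-\frac1{\sigma_m}\le\frac\nu{100}.\tag{6.2}$$

If $a=1$, then Lemma 6.1 shows that $\delta=2$ and that both values are infinite.

Let $a=0$. We compare the covering word of $G$ with the word of $A_n$. By Lemmas 3.3(1) and 2.1(1), each non-top block of order $D$ has word at most $M_1R_2M_eR_1M_2$. The inequality is strict if $\tau=2$.

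Since $r=1$, some block has order greater than $D$. Take the lowest such block, and let $m$ be the number of vertices in or above it. We claim that the word of these $m$ vertices has value at most $M_1R_2(\alpha_m-g)$, strictly so if $\tau=2$.

- If $m>D+1$, then Proposition 3.5 and (6.2) give $V<\alpha_m$, and the claim follows.
- If $m=D+1$ and $\tau=1$, the complement of the block is $K_{1,3}$ together with a matching. By symmetry and the eigenvalue equations, we may use the word $M_1R_2M_eR_{2/3}M_3$. Its value is $M_1R_2(h)$.
- If $m=D+1$ and $\tau=2$, then $s_{D+1}-2g\le d+\nu d$. The value is therefore at most
$$M_2R_1(d+\nu d)<d+2+2\nu d^2\le M_1R_2(h).$$

Thus the input of the initial $R_e$ in the word of $G$ is at most the corresponding input for $A_n$. The inequality is strict if cut $0$ has $\tau^+=2$. By (2.5) the former input is at least $1/(\nu e)$, and by extremality the latter is at most $1/(\nu e)$. So $\tau^+=1$, $\delta=d-2$, and the word of $A_n$ is infinite at $0$.

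For either value of $a$, the words of both $A_n$ and $B_n$ are infinite at $0$. Hence both graphs belong to $\mathcal G(n,d)$. This completes the proof of Theorem 1.1. ∎

### 6.2. Proof of Corollary 1.2

Fix $d$ and let $n\to\infty$, so that $\nu\to0$. Define $\theta$ and $\psi$ by
$$4\sin^2\frac\theta2=\nu bh=\nu(D-\mu)^2,\qquad\psi(\sigma)=\arctan\Big(\Big(\frac{2\sigma}h-1\Big)\tan\frac\theta2\Big).$$
The addition formula for the tangent shows that $\nu b\sigma-1$ has the sign of $\psi(\sigma)+\theta-\pi/2$. It also shows that $\psi(\Psi(\sigma))=\psi(\sigma)+\theta$ when $\nu b\sigma<1$. So $\nu b\Psi^k(s)-1$ has the sign of $(k+1)\theta+\psi(s)-\pi/2$.

Lemma 4.2 gives $\nu b\Psi^k(s)\le1$ for some bounded $s$ with $kD+s=n-1+O(\nu)$. The reverse inequality also holds for some $k,s$ of this kind. If $D\nmid n$, this follows from Lemma 6.1 and Case 3. If $D\mid n$, take $s=e+2g$, and use (6.1) and $s_D\le h=T(e+2g)$.

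Since $\psi(s)=\theta(s/D-1/2)+O(\theta^3)$, the two inequalities give
$$\theta\Big(\frac{n-1}D+\frac12\Big)=\frac\pi2+O(\theta^3).$$
Thus $\theta=D\omega+O(n^{-4})$. Substituting into $\mu(D-\mu)^2=4c\sin^2(\theta/2)$ proves the corollary. ∎

## 7. Concluding remarks and open problems

Our argument does not cover $5\le\Delta<100$. The bound $100$ comes from numerical estimates, such as those in Lemmas 3.2 and 3.3, which we have not optimized. The algebraic identities in Lemmas 2.2 and 4.1 do not depend on the size of $\Delta$. The formula in Theorem 1.1 also agrees with the results of [10] for $\Delta=3,4$, of [4] for odd $\Delta$ and large $n$, and of [7] in the dense range. We therefore propose the following replacement for Conjectures 1.1 and 1.2.

**Conjecture 7.1.** *The conclusion of Theorem 1.1 holds whenever $3\le\Delta\le n-2$.*

The proof exhibits the extremal graphs $A_n$ and $B_n$ when $\Delta$ is even and $n\equiv1\pmod{\Delta+1}$. For general residues it only bounds the contribution of the top block. Determining that block exactly remains open.

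## References

[1] M. Abdi, E. Ghorbani, Graphs with minimum algebraic connectivity I and II, arXiv:2609.26699 and arXiv:2609.26700.

[2] H. Cha, H. Shan, Asymptotic maximum spectral radius of nonregular graphs, arXiv:2610.04947.

[3] S. M. Cioabă, The spectral radius and the maximum degree of irregular graphs, Electron. J. Combin. 14 (2007) R38.

[4] L. Fan, L. Kang, Y. Chen, Nonregular graphs of odd maximum degree with maximum spectral radius, arXiv:2609.28706.

[5] Z. Huang, J. Liu, C. Yang, Nonregular graphs with a given maximum degree attaining maximum spectral radius, arXiv:2411.17371.

[6] Z. Huang, C. Yang, Extremal spectral radius of nonregular graphs with a fixed odd maximum degree, arXiv:2609.26044.

[7] Z. Huang, C. Yang, Degree sequences of spectrally extremal connected nonregular graphs with prescribed maximum degree: the dense case, arXiv:2610.02272.

[8] B. Liu, G. Li, A note on the largest eigenvalue of non-regular graphs, Electron. J. Linear Algebra 17 (2008) 54–61.

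[9] B. Liu, J. Shen, X. Wang, On the largest eigenvalue of non-regular graphs, J. Combin. Theory Ser. B 97 (2007) 1010–1018.

[10] L. Liu, Extremal spectral radius of nonregular graphs with prescribed maximum degree, J. Combin. Theory Ser. B 169 (2024); arXiv:2203.10245.

[11] D. Stevanović, The largest eigenvalue of nonregular graphs, J. Combin. Theory Ser. B 91 (2004) 143–146.

[12] H. Zhu, The maximum relaxation time of a random walk on regular graphs, arXiv:2609.06818.
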